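# Monomial bases of the Virasoro minimal series in the modes of the (2,1) field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin, Jimbo, Miwa, Mukhin and Takeyama proved that a certain set of monomials in the modes of the $(2,1)$ primary field has the character of the Virasoro module $M^{(p,p')}_{r,1}$. They conjectured that this set is a basis. We prove the conjecture for all coprime $3\le p<p'$ and extend it to every module $M^{(p,p')}_{r,s}$. We also determine exactly which highest weight vectors can be used as the starting vector, and compute the character of each graded piece of the filtration by the number of modes.

## 1. Introduction

### Setting

Fix coprime integers $3\le p<p'$ and put
$$t=\frac{p'}p,\qquad k=t-1,\qquad \Delta=\frac{3t-2}4,\qquad h(a)=\frac{a^2-k^2}{4t}.$$
For $1\le r\le p-1$ and $1\le s\le p'-1$, let $M_{r,s}$ be the irreducible Virasoro module of central charge $13-6(t+1/t)$ and highest weight $\Delta_{r,s}=h(rt-s)$. Its highest weight vector is $|r,s\rangle$. The $(2,1)$ primary field $\phi(z)=\sum_n\phi_{-n}z^{n-\Delta}$ has components $M_{r,s}\to M_{r\pm1,s}$.

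Fix $s$ and a starting height $b\in\{1,\dots,p-1\}$. A *monomial of length $L$* consists of a path $b=r_0,r_1,\dots,r_L$ in $\{1,\dots,p-1\}$ with steps $\epsilon_i=r_i-r_{i-1}=\pm1$, together with numbers $n_i\in\Delta_{r_i,s}-\Delta_{r_{i-1},s}+\mathbb Z$. It stands for the vector
$$\phi^{(r_L,r_{L-1})}_{-n_L}\cdots\phi^{(r_1,r_0)}_{-n_1}|b,s\rangle\in M_{r_L,s}.$$
Let $\mathcal F_L$ be the span of the monomials of length at most $L$, with $\mathcal F_{-1}=0$. Put
$$\lambda_i=n_i-\frac t4+(i-1)\Big(\frac t2-1\Big).\tag{1.1}$$
A monomial is *admissible* if it satisfies the following conditions.

| | Applies when | Condition | Equivalent form |
|---|---|---|---|
| (A1) | $\epsilon_i=\epsilon_{i+1}$ | $\lambda_{i+1}-\lambda_i\ge k$ | $n_{i+1}-n_i\ge t/2$ |
| (A2) | $r_{i-1}=r_{i+1}\notin\{1,p-1\}$ | $\lambda_{i+1}-\lambda_i>0$ | $n_{i+1}-n_i>1-t/2$ |
| (A3) | $r_{i-1}=r_{i+1}\in\{1,p-1\}$ | $\lambda_{i+1}-\lambda_i\ge 1-k$ | $n_{i+1}-n_i\ge 3-3t/2$ |
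| (A4) | $\epsilon_i=-\epsilon_{i+1}=\epsilon_{i+2}$ | $\lambda_{i+2}-\lambda_i\ge k$ | $n_{i+2}-n_i\ge1$ |
| (A5) | step $i$ is the first step of its sign | $\lambda_i\ge\epsilon_i(bt-s)/2$ | |

For $b=s=1$ these are exactly the admissible monomials, or rigged paths, of [F2]. Indeed, the weights $w^{(t)}(r,r\pm1,r)$ of [F2] with $2\le r\le p-2$ are the least possible values of $n_{i+1}-n_i$ exceeding $1-t/2$. For $i=1$, (A5) is the highest weight condition $n_1\ge\Delta$, that is, $\lambda_1\ge k/2$. For the first down step, (A5) is automatic, since (A1)–(A3) give $\lambda_i>\lambda_1-k\ge-k/2$.

### Previously known results

- For $1<t<2$, Feigin, Jimbo, Miwa, Mukhin and Takeyama [F1] proved that the admissible monomials form a basis. Here $s$ is arbitrary and $b$ minimizes $\Delta_{b,s}$. In this range only (A1)–(A3) and the highest weight condition are needed.
- For all $t>1$ and $b=s=1$, the same authors proved that the admissible monomials ending at $r$ have the character of $M_{r,1}$ [F2, Theorem 2.2]. They conjectured that these monomials form a basis [F2, Conjecture 2.3], and proved this for $p=3$ using [FJM].
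- For $p=3$, $b=1$ and $s\le[p'/3]+1$, Jacob and Mathieu [JM] proposed the same set, including (A5), and matched its generating function with the characters.

To my knowledge, the conjecture was open for every $p\ge4$ with $p'>2p$, and no version for general $s$ had been formulated in that range.

### The new result

Write $(q)_n=\prod_{j=1}^n(1-q^j)$, with $1/(q)_n=0$ for $n<0$. Let $\delta_r(m)$ be $1$ if $m\equiv0\pmod p$, $-1$ if $m\equiv-r\pmod p$, and $0$ otherwise.

**Theorem.** *Let $3\le p<p'$ be coprime, $1\le s\le p'-1$ and $1\le b\le p-1$.*

1. *The admissible monomials of length at most $L$ span $\mathcal F_L$, and $\bigcup_L\mathcal F_L=\bigoplus_{r=1}^{p-1}M_{r,s}$.*
2. *The admissible monomials form a basis of $\bigoplus_{r=1}^{p-1}M_{r,s}$ if and only if*
$$0\le s-b\le p'-p.\tag{1.2}$$
3. *Assume (1.2), and let $U,D\ge0$ be integers with $U+D=L$ and $U-D=r-b$. Then $(\mathcal F_L\cap M_{r,s})/(\mathcal F_{L-1}\cap M_{r,s})$ has character*
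$$q^{\Delta_{r,s}}\sum_{m\in\mathbb Z}\delta_r(m)\,q^{m(t(r+m)-s)}\,\frac{q^{(U+m)(D-m)}}{(q)_{U+m}(q)_{D-m}}.\tag{1.3}$$

The case $b=s=1$ proves the conjecture of [F2] and implies its main theorem, which we do not use. For any $s$, the choice $b=\min(s,p-1)$ satisfies (1.2). So the theorem gives a monomial basis of every $M_{r,s}$.

### Method

We expand correlation functions of $\phi$ in eigenfunctions of the Sutherland operator with coupling $k=t-1$. In this expansion, exchanging an up step with a down step just exchanges two spectral parameters. This reduces (A4) to (A1), and (A5) to a statement about two-point functions. Spanning follows, and a count of partition pairs gives linear independence.

A link between degenerate conformal blocks, the Sutherland model with coupling $t$, and pairs of partitions is known [EPSS]. Conditions (A1)–(A3) come from [F1, F2]; we rederive them in the stronger form that we need. The partition pairs are those of Burge [Bu], and we count them by the lattice path method of Gessel and Krattenthaler [GK].

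## 2. Preliminaries

### Chains and fields

We shall vary the highest weight while keeping $t$ fixed. For real $a$, let $M(a)$ be the irreducible module of highest weight $h(a)$, with highest weight vector $|a\rangle$ and restricted dual $M(a)^*$.

A *chain* is a sequence $a_0,\dots,a_L$ with $a_i=a_{i-1}+\epsilon_it$ and $\epsilon_i=\pm1$, of one of two kinds:

- *generic*: $a_0\notin\mathbb Q$, so that all $M(a_i)$ are Verma modules;
- *minimal*: $a_i=r_it-s$ with $1\le r_i\le p-1$ for all $i$.

In both cases no $a_i$ is an integer.

We use the following standard facts [BPZ, DMS]. For each step $a\to a+\epsilon t$ of a chain there is a primary field $\phi^\epsilon(z)$. Its modes $\phi_{-n}:M(a)\to M(a+\epsilon t)$, with $n\in\epsilon a/2+t/4+\mathbb Z$, satisfy
$$[L_m,\phi_{-n}]=(n-m+m\Delta)\phi_{m-n}.\tag{2.1}$$
We normalize it by $\phi^\epsilon(z)|a\rangle=z^{(\epsilon a-k)/2}\sum_{j\ge0}u_jz^j$ with $u_0=|a+\epsilon t\rangle$. The null vector equation $\partial^2\phi=t\,{:}T\phi{:}$, applied to $|a\rangle$, reads
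$$j(j+\epsilon a)\,u_j=t\sum_{m=1}^jL_{-m}u_{j-m}.\tag{2.2}$$

**Lemma 2.1.**

(a) $\bigcup_L\mathcal F_L=\bigoplus_rM_{r,s}$.

(b) *No mode $\phi_{-n}$ is the zero operator.*

(c) *Fix the signs $\epsilon_i$, the integers $n_i-\epsilon_ia_{i-1}/2-t/4$, and polynomials $X$ in $L_1,L_2,\dots$ and $Y$ in $L_{-1},L_{-2},\dots$. For all chains with these signs, $\langle a_L|X\phi_{-n_L}\cdots\phi_{-n_1}Y|a_0\rangle$ is given by one rational function of $a_0$. This function is regular wherever no $a_i$ is an integer.*

*Proof.* (a) We argue as in [F1]. The space $\mathcal F=\bigcup_L\mathcal F_L$ contains every $|r,s\rangle$, so it suffices to show that it is stable under all $L_m$. By (2.1), $L_m\mathcal F\subset\mathcal F$ as soon as $L_m|b,s\rangle\in\mathcal F$. This is clear for $m\ge0$. Apply (2.2) to a step from a neighbour of $b$ to $b$. Then $u_0=|b,s\rangle$ and all $u_j$ lie in $\mathcal F$. Induction on $j$ gives $L_{-j}u_0\in\mathcal F$.

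(b) Note that $\Delta\ne0,1$. If one mode vanishes, (2.1) and $\Delta\neq1$ show that at most one mode is nonzero. By the normalization, some $\phi_{-n}$ is nonzero. Then $0=[L_m,\phi_{-n-m}]=(n+m\Delta)\phi_{-n}$ for all $m\ne0$, which is impossible.

(c) By (2.1) and (2.2), $\phi_{-n}Y|a\rangle=Y'|a+\epsilon t\rangle$, where the coefficients of $Y'$ are rational in $a$ with poles only at integers. Iterate this, and use that $\langle a|XY|a\rangle$ is a polynomial in $a$. ∎

### Series and correlation functions

Put $x_j=z_j/z_{j+1}$ and $\theta_j=z_j\,\partial/\partial z_j$. A *series* is an element of $z^\omega\mathbb C[[x_1,\dots,x_{L-1}]]$ for some $\omega\in\mathbb R^L$. All functions are expanded in the region $|z_1|<\dots<|z_L|$. A nonzero series has a lexicographically least exponent, called its *leading exponent*. Leading exponents add under multiplication.

Take a chain with signs $\boldsymbol\epsilon=(\epsilon_1,\dots,\epsilon_L)$. Let $\tau=\sum v\otimes u\in M(a_L)^*\otimes M(a_0)$ be a finite sum in which all $v,u$ are homogeneous and $\deg v-\deg u$ is constant. Define the series
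$$G^{\boldsymbol\epsilon}_\tau=\sum\langle v,\phi^{\epsilon_L}(z_L)\cdots\phi^{\epsilon_1}(z_1)u\rangle,\qquad g^{\boldsymbol\epsilon}_\tau=\Omega_LG^{\boldsymbol\epsilon}_\tau,$$
where
$$\Omega_L=\prod_iz_i^{k/2}\prod_{i<j}(z_j-z_i)^{(k-1)/2}.$$
If $a_L=a_0$, we write $\langle\tau\rangle=\sum\langle v,u\rangle$ for the zero-point function.

If $G^{\boldsymbol\epsilon}_\tau$ has leading exponent $(n_i-\Delta)_i$, then $g^{\boldsymbol\epsilon}_\tau$ has leading exponent $\lambda$ given by (1.1). If step $i$ is the $j$-th step of its sign, then $\epsilon_ia_{i-1}=\epsilon_ia_0+(2j-1-i)t$. Hence the numbers (1.1), and all exponents $\lambda$ of $g^{\boldsymbol\epsilon}_\tau$, satisfy
$$\lambda_i\in\epsilon_ia_0/2+(j-1)k+\mathbb Z.\tag{2.3}$$

The Sutherland operator is
$$H_L=\sum_i\theta_i^2-2k(k-1)\sum_{i<j}\frac{z_iz_j}{(z_i-z_j)^2}.$$

## 3. Two-point functions

In this section $L=2$ and $x=z_1/z_2$. Let $\Lambda$ be the ring of symmetric Laurent polynomials in $z_1,z_2$, and let $\Lambda^+$ be the subring of symmetric polynomials. Put
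$$\ell_m=\sum_{i=1}^2z_i^m\big(\theta_i+(m+1)\Delta\big).$$

### Eigenfunctions

For $d=\alpha-\beta\notin\mathbb Z$, define
$$f_d={}_2F_1(1-k,1-k+d;1+d;x),\qquad \psi_{\alpha,\beta}=z_1^\alpha z_2^\beta(1-x)^{1-k}f_d.$$
By the hypergeometric equation, $H_2\psi_{\alpha,\beta}=(\alpha^2+\beta^2)\psi_{\alpha,\beta}$. Since $d\notin\mathbb Z$, this is the only eigenfunction of the form $z_1^\alpha z_2^\beta(1+O(x))$. Also put
$$F_d={}_2F_1(-k,d-k;1+d;x),$$
$$C(d)=\frac{(d+k)(d+1-k)}{d(d+1)},\qquad B(d)=\frac{(d-k)(d+1-k)}{d(d+1)}.$$
We need three contiguous relations:
$$\begin{aligned}(1+x)f_d&=f_{d-1}+C(d)\,xf_{d+1},\\ F_d&=f_{d-1}-B(d)\,xf_{d+1},\\ \Big(x\partial_x+\frac{d-k}2\Big)F_d&=\frac{d-k}2(1-x)f_d.\end{aligned}\tag{3.1}$$
To check them, take $d$ generic and $j\ge1$. Divide the coefficients of $x^j$ in $f_d$, $f_{d-1}$, $xf_{d+1}$ and $F_d$ by the coefficient of $x^j$ in $xf_d$. The four ratios are
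$$\frac{(j-k)(j+d-k)}{j(j+d)},\quad\frac{(j-k)(d-k)}{jd},\quad\frac{(j+d-k)(d+1)}{(j+d)(d+1-k)},\quad\frac{-k(d-k)}{j(j+d)},$$
and substituting them gives (3.1). The first relation says that
$$(z_1+z_2)\psi_{\alpha,\beta}=\psi_{\alpha,\beta+1}+C(\alpha-\beta)\,\psi_{\alpha+1,\beta}.\tag{3.2}$$

We define the following spaces as finite linear spans.

- For $\kappa\in\{k,1-k\}$, the space $\mathcal N_\kappa$ is spanned by the $\psi_{\alpha,\beta}$ with $\beta-\alpha\in\kappa+\mathbb Z_{\ge0}$.
- For $e\notin\mathbb Z$, the space $\mathcal P_e$ is spanned by the $\psi_{\alpha,\beta}$ with $\alpha\in e/2+\mathbb Z_{\ge0}$ and $\beta\in-e/2+\mathbb Z_{\ge0}$.
- For $e,e\pm k\notin\mathbb Z$, the space $\mathcal E_e$ is spanned by the pairs
$$E_{\alpha,\beta}=(\psi_{\alpha,\beta},\ \rho_{\alpha-\beta}\,\psi_{\beta,\alpha}),\qquad\alpha-\beta\in e+\mathbb Z.$$
The constants are defined by $\rho_e=(k+e)/(k-e)$ and $\rho_d=C(d)\rho_{d+1}$. They are all finite and nonzero.

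Operators act on pairs componentwise.

**Lemma 3.1.** *The spaces $\mathcal N_\kappa$ and $\mathcal E_e$ are stable under $H_2$, $\Lambda$, all real powers of $z_1z_2$, and all $\Omega_2\ell_m\Omega_2^{-1}$. The space $\mathcal P_e$ is stable under $H_2$, $\Lambda^+$, and $\Omega_2\ell_m\Omega_2^{-1}$ for $m\ge0$.*

*Proof.* The operator $H_2$ acts diagonally, and powers of $z_1z_2$ shift both indices. Stability under $z_1+z_2$ follows from (3.2). For $\mathcal N_\kappa$ use $C(-\kappa)=0$. For $\mathcal E_e$ use $C(-d)=C(d-1)$, which gives
$$(z_1+z_2)E_{\alpha,\beta}=E_{\alpha,\beta+1}+C(\alpha-\beta)E_{\alpha+1,\beta}.$$
For $m\ne0$, the operator $\Omega_2\ell_m\Omega_2^{-1}-\frac1{2m}[H_2,z_1^m+z_2^m]$ is multiplication by an element of $\Lambda$, and this element lies in $\Lambda^+$ if $m>0$. The case $m=0$ follows from homogeneity. ∎

**Proposition 3.2.** *Consider chains of length two starting at $a$. Fix a sign $\epsilon$ and put $e=\epsilon a$.*

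(a) *If $(\epsilon,\epsilon)$ defines a chain, then $g_\tau^{\epsilon,\epsilon}\in\mathcal N_k$.*

*Now suppose that $(\epsilon,-\epsilon)$ defines a chain and that $\langle\tau\rangle=0$.*

(b) *If $(-\epsilon,\epsilon)$ also defines a chain, then $(g_\tau^{\epsilon,-\epsilon},g_\tau^{-\epsilon,\epsilon})\in\mathcal E_e$.*

(c) *If it does not, then $g_\tau^{\epsilon,-\epsilon}\in\mathcal N_{1-k}$.*

(d) *If $\tau=v\otimes|a\rangle$, then $g_\tau^{\epsilon,-\epsilon}\in\mathcal P_e$.*

*Proof.* Let $\Psi$ be the two-point function between highest weight vectors. By (2.1) and (2.2),
$$\Big[\Big(\theta_1+\frac k2\Big)^2-\frac{a^2}4\Big]\Psi=t\Big[\frac{\Delta x^2}{(1-x)^2}-\frac x{1-x}\theta_2\Big]\Psi.$$
Together with homogeneity and the normalization, this gives the well-known formulas (compare [F1, §2.1])
$$\Psi^{\epsilon,\epsilon}=(z_1z_2)^{(e-k)/2}(z_2-z_1)^{t/2},\qquad\Psi^{\epsilon,-\epsilon}=\Psi_e:=(z_2-z_1)^{-2\Delta}x^{(e-k)/2}F_e.$$

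By (2.1) we have $G_{vL_m\otimes u}-G_{v\otimes L_mu}=\ell_mG_{v\otimes u}$. Induction on $\deg v+\deg u$ shows that $G_\tau=\mathcal D\Psi$, where $\mathcal D$ is a noncommutative polynomial in the $\ell_m$ with $m\ne0$. The same induction gives three properties of $\mathcal D$:

- it does not depend on the middle term $a_1$ of the chain;
- if $a_2=a_0$, its constant term is $\langle\tau\rangle$;
- if $\tau=v\otimes|a\rangle$, it involves only $\ell_m$ with $m>0$.

Since $\Omega_2\Psi^{\epsilon,\epsilon}=(z_1z_2)^{e/2}(z_2-z_1)^k=\psi_{e/2,\,e/2+k}$, part (a) follows from Lemma 3.1.

For the other parts, Lemma 3.1 reduces the claim to $\mathcal D=\ell_m$, with $m>0$ in (d). Direct differentiation gives
$$\ell_m\Psi_e=\frac{z_1^m-z_2^m}{z_1-z_2}\,\ell_1\Psi_e+\Delta R_m\Psi_e,\qquad R_m=(m+1)(z_1^m+z_2^m)-2\,\frac{z_1^{m+1}-z_2^{m+1}}{z_1-z_2}.$$
The Laurent polynomial $R_m$ is symmetric and vanishes at $z_1=z_2$. So it lies in $(z_1-z_2)^2\Lambda$, and in $(z_1-z_2)^2\Lambda^+$ if $m>0$. It therefore suffices to treat $\ell_1\Psi_e$ and $(z_1-z_2)^2\Psi_e$. By (3.1),
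$$\begin{aligned}\Omega_2\,\ell_1\Psi_e&=\tfrac12(k-e)\,\psi_{e/2,\,-e/2},\\ \Omega_2\,(z_1-z_2)^2\Psi_e&=\psi_{e/2,\,1-e/2}-B(e)\,\psi_{1+e/2,\,-e/2}.\end{aligned}\tag{3.3}$$
Both series lie in $\mathcal P_e$, which proves (d).

In (b), the numbers $a$ and $a\pm t$ are not integers, so $\mathcal E_e$ is defined. The definition of $\rho$ gives $\rho_{e-1}=-B(-e)$ and $\rho_{e+1}=-1/B(e)$. Hence the pairs formed from (3.3) for $e$ and $-e$ are
$$\tfrac12(k-e)E_{e/2,\,-e/2}\qquad\text{and}\qquad E_{e/2,\,1-e/2}-B(e)E_{1+e/2,\,-e/2}.$$

In (c), the chain is minimal and $(r_0,\epsilon)$ is $(1,+)$ or $(p-1,-)$. Thus $e=t-s$ or $e=t-(p'-s)$, and in both cases $e\in k+\mathbb Z_{\le0}$. We must check that only $\psi_{\alpha,\beta}$ with $\alpha-\beta\le k-1$ occur in (3.3). This is clear if $e\le k-2$. If $e=k-1$, then $B(e)=0$. If $e=k$, then $B(e)=k-e=0$. ∎

## 4. Expansion in Sutherland eigenfunctions

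Call $\lambda\in\mathbb R^L$ *nonresonant* if $\lambda_i-\lambda_j\notin\mathbb Z$ for all $i\ne j$. For indeterminate $\lambda$, the equation
$$H_L\psi_\lambda=\Big(\sum_i\lambda_i^2\Big)\psi_\lambda$$
has a unique solution $\psi_\lambda$ equal to $z^\lambda$ times a power series in $x_1,\dots,x_{L-1}$ with constant term $1$. Its coefficients are rational functions of $\lambda$. We use one fact from Heckman–Opdam theory.

**Fact** [Op, Lemma 6.5]. *These rational functions have poles only along hyperplanes $\lambda_i-\lambda_j\in\mathbb Z$. In particular, they are regular at every nonresonant $\lambda$.*

The Harish-Chandra series of type $A_{L-1}$ in [Op] differs from $\psi_\lambda$ by a power of $z_1\cdots z_L$ and by the factor $\prod_{i<j}(z_j-z_i)^k$. Neither affects the poles.

Call a series *nonresonant* if it lies in $z^\omega\mathbb C[[x_1,\dots,x_{L-1}]]$ with $\omega$ nonresonant. By triangularity, such a series has a unique expansion
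$$g=\sum_\lambda c_\lambda(g)\,\psi_\lambda,\tag{4.1}$$
where $z^{\lambda-\omega}$ runs over the monomials in the $x_j$. We put $c_\lambda(g)=0$ for all other $\lambda$. If $\lambda$ is the leading exponent of $g$, then $c_\lambda(g)\ne0$.

Fix $1\le i<L$ and write $y=(z_j)_{j\ne i,i+1}$. Let $\mathcal V$ be one of the spaces of Section 3, taken in the variables $z_i,z_{i+1}$. A series, or a pair of series, has *type $\mathcal V$ at $i$* if the coefficient of every monomial in $y$ lies in $\mathcal V$. Let $\sigma_i\lambda$ denote $\lambda$ with entries $i$ and $i+1$ exchanged.

**Lemma 4.1.** *Let $g$ and $g'$ be nonresonant series.*

(a) *If $g$ has type $\mathcal N_k$ at $i$, then $c_\lambda(g)=0$ unless $\lambda_{i+1}-\lambda_i\ge k$.*

(b) *If $(g,g')$ has type $\mathcal E_e$ at $i$, then $c_\lambda(g)\ne0$ if and only if $c_{\sigma_i\lambda}(g')\ne0$.*

(c) *If $g$ has type $\mathcal P_e$ at $i=1$, then $c_\lambda(g)=0$ unless $\lambda_2\ge-e/2$.*

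*Proof.* Let $\mathcal V$ be the space in question. Call $\lambda$ *allowed* if it is nonresonant and $(\alpha,\beta)=(\lambda_i,\lambda_{i+1})$ indexes one of the defining vectors of $\mathcal V$. For allowed $\lambda$, put $\Theta_\lambda=\psi_\lambda$ in (a) and (c), and $\Theta_\lambda=(\psi_\lambda,\rho_{\alpha-\beta}\psi_{\sigma_i\lambda})$ in (b).

*Step 1: $\Theta_\lambda$ has type $\mathcal V$ at $i$.* Let $Q$ be the monoid of $y$-exponents of the monomials in $x_1,\dots,x_{L-1}$. It is freely generated by the $y$-exponents of the $x_j$ with $j\ne i$. Grade it by giving these generators degree one. Then
$$H_L=H_2(z_i,z_{i+1})+\sum_{j\ne i,i+1}\theta_j^2-\sum_{\gamma\in Q\setminus\{0\}}y^\gamma V_\gamma(z_i,z_{i+1}),$$
where $V_\gamma\in\Lambda$, and $V_\gamma\in\Lambda^+$ if $i=1$.

Fix $(\alpha,\beta)$ and let $\eta=(\lambda_j)_{j\ne i,i+1}$ vary. Write $\Theta_\lambda=\sum_{\gamma\in Q}y^{\eta+\gamma}\Theta^\gamma$. The eigenvalue equation becomes
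$$\big(H_2-\alpha^2-\beta^2+2\eta\cdot\gamma+\gamma\cdot\gamma\big)\Theta^\gamma=\sum_{\gamma'\ne0}V_{\gamma'}\Theta^{\gamma-\gamma'}.\tag{4.2}$$
In particular, $\Theta^0$ is the defining vector of $\mathcal V$ indexed by $(\alpha,\beta)$. Define recursively
$$\mathcal V^0=\mathbb C\,\Theta^0,\qquad\mathcal V^\gamma=\mathbb C[H_2]\sum_{\gamma'\ne0}V_{\gamma'}\mathcal V^{\gamma-\gamma'}.$$
These spaces do not depend on $\eta$. They lie in $\mathcal V$ by Lemma 3.1. They are finite-dimensional because $H_2$ acts diagonally on $\mathcal V$.

Suppose first that $\eta$ avoids a suitable countable union of hyperplanes. For $\gamma\neq0$, the operator on the left of (4.2) then multiplies the leading term of any series with exponents in $(\alpha,\beta)+\mathbb Z^2$ or $(\beta,\alpha)+\mathbb Z^2$ by a nonzero number. So it is injective on such series, and bijective on $\mathcal V^\gamma$. Induction on the degree of $\gamma$ gives $\Theta^\gamma\in\mathcal V^\gamma$.

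By the Fact, the coefficients of $\Theta^\gamma$ are continuous in $\eta$ wherever $\lambda$ is nonresonant. A finite-dimensional space of series is closed under coefficientwise limits. Hence $\Theta^\gamma\in\mathcal V^\gamma$ for every allowed $\lambda$.

*Step 2: expansion in the $\Theta_\lambda$.* Write the given series or pair as $\sum_{\gamma\in Q}y^{\eta+\gamma}g^\gamma$ with $g^\gamma\in\mathcal V$. Take $\gamma$ of least degree with $g^\gamma\ne0$. Then $g^\gamma$ is a finite combination of defining vectors of $\mathcal V$. Subtract the corresponding combination of the $\Theta_\lambda$ whose $y$-exponent is $\eta+\gamma$. These $\lambda$ lie in the index set of (4.1), so they are allowed.

By Step 1, the difference again has type $\mathcal V$ at $i$. Its coefficient at $\gamma$ is zero, and all other changes occur in greater degree. Iterating expresses the series or pair as a formal sum of multiples of the $\Theta_\lambda$ with $\lambda$ allowed. All three claims now follow from the uniqueness of (4.1) and from $\rho_d\ne0$. ∎

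**Lemma 4.2.** *Consider a chain with signs $\boldsymbol\epsilon$, and put $e=\epsilon_ia_{i-1}$.*

(a) *If $\epsilon_i=\epsilon_{i+1}$, then $g^{\boldsymbol\epsilon}_\tau$ has type $\mathcal N_k$ at $i$.*

*Now suppose that $\epsilon_i=-\epsilon_{i+1}$, and that the $(L-2)$-point function of $\tau$ obtained by deleting steps $i$ and $i+1$ vanishes.*

(b) *If $\sigma_i\boldsymbol\epsilon$ also defines a chain, then $(g^{\boldsymbol\epsilon}_\tau,g^{\sigma_i\boldsymbol\epsilon}_\tau)$ has type $\mathcal E_e$ at $i$.*

(c) *If $i=1$ and $\tau=v\otimes|a_0\rangle$, then $g^{\boldsymbol\epsilon}_\tau$ has type $\mathcal P_e$ at $1$.*

*Proof.* The coefficient of a monomial in $y$ in $G^{\boldsymbol\epsilon}_\tau$ is the two-point function of a tensor
$$\tau'=\sum v\phi_{-n_L}\cdots\phi_{-n_{i+2}}\otimes\phi_{-n_{i-1}}\cdots\phi_{-n_1}u.$$
In (b) and (c), $\langle\tau'\rangle$ is a coefficient of the $(L-2)$-point function, so it is zero. Thus Proposition 3.2 applies to $\tau'$.

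The ratio $\Omega_L/\Omega_2(z_i,z_{i+1})$ has the form
$$(z_iz_{i+1})^{(i-1)(k-1)/2}\sum_{\gamma\in Q}y^{\eta+\gamma}W_\gamma,$$
with $W_\gamma\in\Lambda$, and $W_\gamma\in\Lambda^+$ if $i=1$. By Lemma 3.1, multiplication by this ratio preserves the type. ∎

## 5. Spanning

The next two propositions will give (A4) and (A5).

**Proposition 5.1.** *Take a minimal chain with signs $(\epsilon,-\epsilon,\epsilon)$, and homogeneous $v,u$ with $\langle v,\phi^\epsilon(z)u\rangle=0$. Then $g=g^{\epsilon,-\epsilon,\epsilon}_{v\otimes u}$ is nonresonant, and $c_\lambda(g)=0$ unless $\lambda_3-\lambda_1\ge k$.*

*Proof.* By (2.3), the differences $\lambda_i-\lambda_j$ are congruent modulo $\mathbb Z$ to $\pm a_0$, $\pm a_1$ or $\pm t$. So the series is nonresonant for every chain with these signs.

First consider a generic chain and any $\tau$ with $G^\epsilon_\tau=0$. The signs $(\epsilon,\epsilon,-\epsilon)$ also define a chain. By parts (b) of Lemmas 4.2 and 4.1 at $i=2$,
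$$c_{(\lambda_1,\lambda_2,\lambda_3)}\big(g^{\epsilon,-\epsilon,\epsilon}_\tau\big)\ne0\quad\Longrightarrow\quad c_{(\lambda_1,\lambda_3,\lambda_2)}\big(g^{\epsilon,\epsilon,-\epsilon}_\tau\big)\ne0.$$
By parts (a) of the same lemmas at $i=1$, this forces $\lambda_3-\lambda_1\ge k$.

For a minimal chain, the path with signs $(\epsilon,\epsilon,-\epsilon)$ may leave $\{1,\dots,p-1\}$. We therefore deform to the generic case. By Lemma 2.1(b), there are homogeneous $\tilde v,\tilde u$ with
$$\deg\tilde v-\deg\tilde u=\deg v-\deg u,\qquad\langle\tilde v,\phi^\epsilon(z)\tilde u\rangle\ne0.$$
Write $v,u,\tilde v,\tilde u$ as homogeneous polynomials in the $L_m$ applied to highest weight vectors. The same polynomials define vectors $v_a,u_a,\tilde v_a,\tilde u_a$ for the chain starting at any irrational $a$.

The one-point functions of $v_a\otimes u_a$ and $\tilde v_a\otimes\tilde u_a$ are multiples of the same power of $z$. Call the coefficients $\xi(a)$ and $\tilde\xi(a)$. By Lemma 2.1(c), they are rational and regular at $a_0$, with $\xi(a_0)=0$ and $\tilde\xi(a_0)\ne0$. For irrational $a$ near $a_0$, the tensor
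$$\tau(a)=v_a\otimes u_a-\frac{\xi(a)}{\tilde\xi(a)}\,\tilde v_a\otimes\tilde u_a$$
has zero one-point function.

Let $\lambda_3-\lambda_1<k$, and put $\lambda(a)=\lambda+\frac\epsilon2(a-a_0)(1,-1,1)$. The generic case gives
$$c_{\lambda(a)}\big(g^{\epsilon,-\epsilon,\epsilon}_{\tau(a)}\big)=0.$$
By triangularity, the left side is a fixed polynomial in finitely many coefficients of the correlation function and of the eigenfunctions in (4.1). These coefficients are continuous at $a=a_0$, by Lemma 2.1(c) and the Fact. Letting $a\to a_0$ gives $c_\lambda(g)=0$. ∎

**Proposition 5.2.** *Take a minimal chain with $m\ge1$ steps of sign $\epsilon$ followed by one step of sign $-\epsilon$. Let $\tau=v\otimes|a_0\rangle$, and suppose that the $(m-1)$-point function of $\tau$ with all signs $\epsilon$ vanishes. Then $g=g_\tau^{\epsilon,\dots,\epsilon,-\epsilon}$ is nonresonant, and $c_\lambda(g)=0$ unless $\lambda_{m+1}\ge-\epsilon a_0/2$.*

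*Proof.* For $2\le j\le m+1$, move the step of sign $-\epsilon$ to position $j$. The resulting sequence stays between $a_0$ and $a_m$, so it is a minimal chain. Let $g_j$ be the corresponding series, so that $g=g_{m+1}$.

By (2.3), the differences of entries of an exponent of $g_j$ are congruent to $\pm a_l$ with $0\le l<m$, or to $\pm lt$ with $0<l<m$. Since $m\le p-2$, none of these is an integer. So all $g_j$ are nonresonant.

Suppose $c_\lambda(g)\ne0$. Apply parts (b) of Lemmas 4.2 and 4.1 successively at $i=m,m-1,\dots,2$. This shows that the coefficient of $g_2$ at $(\lambda_1,\lambda_{m+1},\lambda_2,\dots,\lambda_m)$ is nonzero. Parts (c) of the same lemmas give $\lambda_{m+1}\ge-\epsilon a_0/2$. ∎

### Proof of part 1 of the Theorem

By Lemma 2.1(a), only the statement about $\mathcal F_L$ remains. Suppose it fails, and take $L$ minimal. Then some homogeneous functional $v$ on some $M_{r,s}$ kills $\mathcal F_{L-1}$ and all admissible monomials of length $L$, but does not kill $\mathcal F_L$.

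Among the monomials of length $L$ not killed by $v$, choose one with $(n_1,\dots,n_L)$ lexicographically least. This is possible because there are finitely many paths and each nonzero correlation function has a leading exponent. We show that this monomial is admissible, which is a contradiction.

Fix a segment of consecutive steps $i,\dots,j$ of the chosen monomial, and put
$$\tau=v\phi_{-n_L}\cdots\phi_{-n_{j+1}}\otimes\phi_{-n_{i-1}}\cdots\phi_{-n_1}|b,s\rangle.$$
Let $g$ be the series $g_\tau$ along this segment. Our choices have three consequences.

- Every correlation function of $\tau$ with fewer than $j-i+1$ points vanishes.
- The leading exponent of $g$ is $(\lambda_i,\dots,\lambda_j)$, up to adding one constant to all entries. The constant is zero if $i=1$.
- No other chain with the same length and endpoints gives a series with a smaller leading exponent.

Take segments of length two. The leading exponent of a nonzero combination of the $\psi_{\alpha,\beta}$ is one of the indices $(\alpha,\beta)$ that occur in it. So Proposition 3.2(a) gives (A1), and Proposition 3.2(c) gives (A3).

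In the situation of (A2), let $g'$ be the series for the other chain with the same endpoints, and let $(\alpha,\beta)$ be the leading exponent of $g$. By Proposition 3.2(b), $\psi_{\beta,\alpha}$ occurs in $g'$. The leading exponent of $g'$ is therefore at most $(\beta,\alpha)$. It is also at least $(\alpha,\beta)$. Since $\alpha-\beta\notin\mathbb Z$, we get $\alpha<\beta$, which is (A2).

Proposition 5.1, applied to segments of length three, gives (A4). For $i=1$, (A5) holds because $\phi_{-n_1}|b,s\rangle\ne0$. For the first step of the other sign, apply Proposition 5.2 to the initial segment ending at that step. ∎

## 6. Counting

Put $\bar s=s-b$, $\bar p=p'-p=pk$, and $a=bt-s=bk-\bar s$. Fix $1\le r\le p-1$ and integers $U,D$ with $U-D=r-b$.

Let $\mathcal B(U,D)$ be the set of pairs of integer sequences
$$0\le\mu_1\le\dots\le\mu_U,\qquad0\le\nu_1\le\dots\le\nu_D$$
such that each of the inequalities
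$$\nu_{j+b-1}+\bar s>\mu_j,\qquad\mu_{j+p-b-1}+\bar p-\bar s>\nu_j\qquad(j\ge1)\tag{6.1}$$
holds whenever both of its sides are defined. The set is empty if $U<0$ or $D<0$. Write $|\mu|=\sum_j\mu_j$.

Consider a monomial with $U$ up steps and $D$ down steps. Let $\alpha_j$ be the value of $\lambda$ at its $j$-th up step, and $\beta_j$ the value at its $j$-th down step. By (2.3), there are integers $\mu_j,\nu_j$ with
$$\alpha_j=\frac a2+(j-1)k+\mu_j,\qquad\beta_j=-\frac a2+(j-1)k+\nu_j.\tag{6.2}$$

**Lemma 6.1.** *Formula (6.2) maps the admissible monomials with $U$ up steps and $D$ down steps injectively into $\mathcal B(U,D)$. The degree of a monomial is $\Delta_{r,s}+UD+|\mu|+|\nu|$.*

*Proof.* *Monotonicity.* Suppose two successive up steps are separated by $m$ down steps. If $m=0$ or $m=1$, then $\alpha_{j+1}-\alpha_j\ge k$ by (A1) or (A4). If $m\ge2$, both turns fall under (A2), and together with (A1) this gives $\alpha_{j+1}-\alpha_j>(m-1)k\ge k$. Likewise $\beta_{j+1}-\beta_j\ge k$. So $\mu$ and $\nu$ are weakly increasing. They are nonnegative by (A5).

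*The inequalities (6.1).* The path stays at height at least $1$, so the $j$-th up step precedes the $(j+b-1)$-th down step. In the segment from the former to the latter, some up step, say the $j'$-th, is immediately followed by a down step, say the $l$-th. Here $j'\ge j$ and $l\le j+b-1$. By monotonicity and (A2) or (A3),
$$\beta_{j+b-1}-\alpha_j\ge\beta_l-\alpha_{j'}>-k.$$
The left side equals $\nu_{j+b-1}+\bar s-\mu_j-k$, which gives the first inequality. In the same way, the upper bound $p-1$ on the height gives $\alpha_{j+p-b-1}-\beta_j>-k$, which is the second.

*Injectivity.* It suffices to show that $(\mu,\nu)$ determines the path. Suppose two admissible monomials have the same $(\mu,\nu)$, and their paths first separate after $j-1$ up steps and $l-1$ down steps. The height there lies in $\{2,\dots,p-2\}$. One path goes up one or more times and then takes its $l$-th down step. That turn falls under (A2), so $\alpha_j<\beta_l$. The other path gives $\beta_l<\alpha_j$ in the same way, a contradiction.

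*Degree.* With $L=U+D$, formulas (1.1) and (6.2) give
$$\sum_in_i=|\mu|+|\nu|+\frac{(U-D)a}2+k\binom U2+k\binom D2+\frac{Lt}4-\binom L2\Big(\frac t2-1\Big).$$
Subtracting $\Delta_{r,s}-\Delta_{b,s}=(U-D)a/2+(U-D)^2t/4$ leaves $|\mu|+|\nu|+UD$. ∎

The next formula is of the kind found in [Bu, GK]. We include a proof that covers the boundary values $\bar s=0$ and $\bar s=\bar p$.

**Lemma 6.2.** *If $0\le\bar s\le\bar p$, then for all integers $U,D$ with $U-D=r-b$,*
$$\sum_{(\mu,\nu)\in\mathcal B(U,D)}q^{|\mu|+|\nu|}=\sum_{m\in\mathbb Z}\delta_r(m)\,\frac{q^{m(k(r+m)-\bar s)}}{(q)_{U+m}(q)_{D-m}}.\tag{6.3}$$

*Proof.* Consider lattice paths in $\mathbb Z^2$ with north and east steps that end in an infinite northward ray. Give the east step leaving $(x,y)$ the weight $q^{kx+y}$. The paths from $(x,y)$ with $N$ east steps have total weight $q^{N(kx+y)+k\binom N2}/(q)_N$.

We use the following observation, proved column by column.

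> $(*)$ Suppose two paths are disjoint, and the first starts strictly to the left of, and weakly above, the start of the second. Then the first lies strictly above the second in every column they share, and its last column is strictly to the left of the last column of the second.

Consider pairs $(\Gamma,\Gamma')$ in which $\Gamma$ starts at $(b,0)$ and has $U+m$ east steps, and $\Gamma'$ starts at $(0,\bar s)$ and has $D-m$ east steps, for some $m$ with $\delta_r(m)\ne0$. Give such a pair the sign $\delta_r(m)$. The signed total weight is $q^{K}$ times the right side of (6.3), where
$$K=Ukb+D\bar s+k\binom U2+k\binom D2.$$
Modulo $p$, the last columns of $(\Gamma,\Gamma')$ are $(b+U,D)$ when the sign is $+$, and $(D,b+U)$ when it is $-$.

Let $T=(p,-\bar p)$. The function $kx+y$ is invariant under $T$ and increases along every step. So the weights descend to the cylinder $\mathbb Z^2/\mathbb ZT$, which has no directed cycles. If the images of $\Gamma$ and $\Gamma'$ on the cylinder meet, exchange their tails at the first common vertex. This involution preserves the weight and the total number of east steps, and it reverses the sign.

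In the remaining pairs, $\Gamma$ is disjoint from all $\Gamma'+nT$. Since $0<b<p$ and $0\le\bar s\le\bar p$, observation $(*)$ applies to $(\Gamma',\Gamma)$ and to $(\Gamma,\Gamma'+T)$. Comparing last columns gives $0<r+2m<p$. As $m\equiv0$ or $-r\pmod p$, this forces $m=0$. In particular, no pair remains if $U<0$ or $D<0$.

For $m=0$, let the east steps of $\Gamma$ have heights $\mu_j$, and those of $\Gamma'$ have heights $\nu_j+\bar s$. The pair has weight $q^{K+|\mu|+|\nu|}$. The inequalities (6.1) say exactly that $\Gamma'$ lies strictly above $\Gamma$, and $\Gamma$ strictly above $\Gamma'+T$, in all shared columns. By $(*)$, every remaining pair satisfies them.

Conversely, assume (6.1) and consider the sequence
$$\dots,\ \Gamma'-T,\ \Gamma',\ \Gamma,\ \Gamma'+T,\ \Gamma'+2T,\ \dots$$
Distinct translates of $\Gamma'$ are disjoint, because the cylinder has no directed cycles. So by (6.1) and $(*)$, each path in the sequence lies strictly above the next in all shared columns. Both the first and the last columns increase along the sequence. Hence a column met by two of the paths is met by all paths between them, and all the paths are disjoint. The remaining pairs therefore correspond exactly to $\mathcal B(U,D)$. ∎

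### Proof of parts 2 and 3 of the Theorem

Assume (1.2). We have
$$UD+m\big(k(r+m)-\bar s\big)=(U+m)(D-m)+m\big(t(r+m)-s\big).$$
So by Lemma 6.2, the generating function of $\mathcal B(U,D)$, graded by $\Delta_{r,s}+UD+|\mu|+|\nu|$, is (1.3).

Sum (1.3) over all integers $U,D$ with $U-D=r-b$. For each $m$, use the Durfee rectangle identity
$$\sum_{N-N'=d}\frac{q^{NN'}}{(q)_N(q)_{N'}}=\frac1{(q)_\infty}\qquad(d\in\mathbb Z).$$
The result is
$$\frac{q^{\Delta_{r,s}}}{(q)_\infty}\sum_m\delta_r(m)\,q^{m(t(r+m)-s)}=\frac{q^{\Delta_{r,s}}}{(q)_\infty}\sum_{n\in\mathbb Z}\Big(q^{pp'n^2+(p'r-ps)n}-q^{(pn+r)(p'n+s)}\Big).$$
This is Rocha-Caridi's formula [RC] for the character of $M_{r,s}$.

By Lemma 6.1, the number of admissible monomials in each graded piece of $M_{r,s}$ is therefore at most the dimension of that piece. By part 1, they span it. So they form a basis, and every injection in Lemma 6.1 is a bijection. By part 1 again, the admissible monomials of length $L$ ending at $r$ give a basis of $(\mathcal F_L\cap M_{r,s})/(\mathcal F_{L-1}\cap M_{r,s})$. This proves part 3 and the sufficiency of (1.2).

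For necessity, suppose $s<b$ and take the path $b,b-1,\dots,1$. Its admissible monomials correspond to all sequences $0\le\nu_1\le\dots\le\nu_{b-1}$, and have degree $\Delta_{1,s}+|\nu|$. Since $b-1\ge s$, the number of them in degree $\Delta_{1,s}+s$ is the number of partitions of $s$. The corresponding piece of $M_{1,s}$ has smaller dimension, because the Verma module of highest weight $\Delta_{1,s}$ has a singular vector at level $s$. So the admissible monomials are linearly dependent.

The case $s-b>p'-p$ follows from the symmetry $M_{r,s}\cong M_{p-r,p'-s}$, which reverses all steps and preserves (A1)–(A5). ∎
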